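\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[II$_1$ factors that are not crossed products]{A short construction of II$_1$ factors \\ that are not crossed products}
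\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez Quero, Ioana and Tan that there are $2^{\aleph_0}$ pairwise non-stably embeddable separable II$_1$ factors, none of which is a crossed product by an infinite group. Our examples are doubles $P*_RP$, where $P$ is any II$_1$ factor with property (T) and $R\subset P$ is a suitable hyperfinite subfactor. The proof rests on a mixing property of the comultiplication of a crossed product. This property reduces the construction of $R$ to Popa's classical local quantization lemma.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Many of the standard II$_1$ factors have the form $B\rtimes_\sigma G$, where an infinite countable group $G$ acts on a tracial von Neumann algebra $(B,\tau)$. Obstructions to such a decomposition were first found for small $B$. Connes' factors without anti-automorphisms \cite{Con75} have none with $B$ abelian. By Voiculescu \cite{Voi96}, the free group factors have none with $B$ diffuse and amenable, and by Ozawa and Popa \cite{OP10} neither do their nonamenable subfactors.

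A systematic way to study a decomposition $M=B\rtimes_\sigma G$ is through its comultiplication
\begin{equation}\label{comult}
\Delta:M\to M\ot M,\qquad \Delta(bu_g)=bu_g\otimes u_g\quad(b\in B,\ g\in G),
\end{equation}
as in \cite{PV10,Ioa11,IPV13}. Along these lines, Fern\'andez Quero, Ioana and Tan \cite{FIT26} recently removed all restrictions on $B$. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Factors without crossed product decompositions}
For II$_1$ factors $P$ and $Q$, a {\it stable embedding} of $P$ into $Q$ is a unital $*$-homomorphism from $P$ to some amplification $Q^t$, $t>0$.

\begin{main}[{\cite[Theorem A]{FIT26}}]\label{A}
There is a family of $2^{\aleph_0}$ separable II$_1$ factors with the following two properties.
\begin{enumerate}
\item No member is isomorphic to a crossed product $B\rtimes_\sigma G$, where $G$ is a countably infinite group and $\sigma$ is a trace preserving action on a tracial von Neumann algebra $(B,\tau)$.
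\item No member stably embeds into another.
\end{enumerate}
\end{main}

We derive Theorem \ref{A} from the following statement.

\begin{main}\label{B}
Every separable II$_1$ factor $P$ with property (T) has a hyperfinite subfactor $R$ such that the double $M=P*_RP$ is a II$_1$ factor which is not a crossed product by a trace preserving action of a countably infinite group.
\end{main}

\begin{remark}
In \cite{FIT26}, Theorem \ref{A} is deduced from a classification of all embeddings of certain factors $M$ into $M^{\mathbb N}\ot(M^{\mathrm{op}})^{\mathbb N}$, which has further applications. We bypass that classification and do not reprove it. It fails for our examples, since the flip of $P*_RP$ is an outer automorphism.
\end{remark}

\subsection{Comments on the proof}
We owe the starting point to \cite{FIT26}. One amalgamates property (T) factors over a hyperfinite subfactor that is in general position with respect to countably many homomorphisms. A separability argument, going back to \cite{Pop86}, shows that countably many are enough, and the results of \cite{IPP08} then apply to $\Delta$. The subfactor is built from matrix algebras by Popa's inductive method \cite{Pop81,Pop21}. We simplify the argument at three points.

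First, $\Delta$ sends {\it every} weakly null sequence to infinity relative to $1\otimes M$ (Lemma \ref{delta}). So $R$ only has to be chosen against homomorphisms $\theta:P\to P\ot N$ with the same property. The delicate step is to find a symmetry $u\in P$ for which terms $\E_N(y\theta(u)xu)$, in which $u$ occurs twice, are small. We take $u=s_1+\dots+s_m$, where the $s_i$ are supported on a partition of unity given by local quantization. The partition makes the diagonal terms small. Choosing the $s_i$ one after another, far out in weakly null sequences, makes all the other terms small. This replaces Sections 3--6 of \cite{FIT26}, namely local quantization for general $M$-$M$ and $M$-$M^{\mathrm{op}}$-bimodules, the integration over random signs, and the coarseness theorem.

Second, a double requires only one subfactor, and it suffices to put it in general position in the first tensor leg. Let $P_1,P_2$ be the two copies of $P$ in $M$. Two short computations show that a corner of $\Delta(M)$ embeds into $P_1\ot M$, $P_2\ot M$ or $M\otimes1$, and none of these is possible for \eqref{comult}. They replace the successive choice of two subfactors and the analysis of infinite tensor products in \cite[Section 7]{FIT26}.

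Third, we obtain $2^{\aleph_0}$ examples by varying $P$, so embeddings between the resulting factors need not be classified.

No result of \cite{FIT26} is used. Theorem \ref{B} relies only on Theorems \ref{corner}, \ref{quant} and \ref{IPP} below, all of which also underlie the original proof.

\subsection*{Organization of the paper}
Section \ref{prelim} states the known results we need and proves the required properties of $\Delta$. The hyperfinite subfactor is constructed in Section \ref{hyp}. Section \ref{rig} treats embeddings of the double into its tensor square, and Section \ref{proofs} contains the proofs of Theorems \ref{A} and \ref{B}.

\section{Preliminaries}\label{prelim}

\subsection{Tracial von Neumann algebras}
All tracial von Neumann algebras are assumed separable. We write $\E_\cQ$ for the trace preserving conditional expectation onto $\cQ$, and $(\cN)_1$ for the unit ball of $\cN$. A {\it homomorphism} is a normal $*$-homomorphism, not necessarily unital. A {\it symmetry} is a self-adjoint unitary. A sequence is {\it weakly null} if it is bounded in operator norm and converges weakly to $0$. Every II$_1$ factor contains a weakly null sequence of symmetries of trace zero, for instance the Rademacher functions of a diffuse abelian subalgebra.

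For homomorphisms $\alpha:P\to\Mat_m(\cN)$ and $\beta:P\to\Mat_n(\cN)$, put
$$\I(\alpha,\beta)=\{v\in\alpha(1)\Mat_{m,n}(\cN)\beta(1)\mid \alpha(x)v=v\beta(x)\text{ for all }x\in P\}.$$
If a nonzero $\mathrm L^2$-vector satisfies these relations, then its polar decomposition gives a nonzero partial isometry in $\I(\alpha,\beta)$.

\begin{definition}
Let $\kappa:P\to P\ot N$ be the map $\kappa(x)=x\otimes1$. A homomorphism $\theta:P\to P\ot N$ is {\it properly outer} if $\I(\theta,\kappa)=\{0\}$. It is {\it mixing} if
$$\|\E_{1\otimes N}(y\theta(a_n)x)\|_2\to0$$
for all $x,y\in P\ot N$ and every weakly null sequence $(a_n)$ in $P$.
\end{definition}

By density and $N$-bimodularity, mixing need only be checked for $x,y\in P\otimes1$. In particular, $\kappa$ is mixing.

\subsection{Intertwining and local quantization}

\begin{theorem}[{\cite[Theorem 2.1 and Corollary 2.3]{Pop06}}]\label{corner}
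Let $\cN$ be a tracial von Neumann algebra, let $\cQ\subset\cN$ and $A\subset p\cN p$ be von Neumann subalgebras, and let $\mathcal G\subset\mathcal U(A)$ be a group generating $A$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\I(\mathrm{id}_A,\theta)\neq\{0\}$ for some $n$ and some homomorphism $\theta:A\to\Mat_n(\cQ)$.
\item[(b)] No sequence $(w_n)$ in $\mathcal G$ satisfies $\|\E_\cQ(yw_nx)\|_2\to0$ for all $x,y\in\cN$.
\item[(c)] $A'\cap p\langle\cN,e_\cQ\rangle p$ contains a nonzero positive element of finite trace.
\end{enumerate}
\end{theorem}

In this case one writes $A\prec_\cN\cQ$. The trace in (c) is given by $\mathrm{Tr}(xe_\cQ y)=\tau(xy)$.

We use a standard normalization. Let $\alpha:P\to\cN$ and $\theta:P\to\Mat_n(\cQ)$ be homomorphisms, and let $0\ne v\in\I(\alpha,\theta)$. Then $h=\E_{\Mat_n(\cQ)}(v^*v)$ commutes with $\theta(P)$, and its support $s$ satisfies $vs=v$. After replacing $\theta$ by $\theta(\cdot)s$, the support of $h$ is $\theta(1)$, and we call the pair $(\theta,v)$ {\it reduced}. For a reduced pair,
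\begin{equation}\label{reduced}
vc\neq0\quad\text{for every nonzero matrix $c=\theta(1)c$ with entries in $\cQ$,}
\end{equation}
because the conditional expectation of $c^*v^*vc$ is $c^*hc\neq0$.

\begin{theorem}[{\cite[Lemma A.1.1]{Pop94}}]\label{quant}
Let $Q$ be a II$_1$ subfactor of a tracial von Neumann algebra $\cN$, let $X\subset\cN$ be a finite set orthogonal to $Q'\cap\cN$, and let $\delta>0$. Then there are nonzero projections $p_1,\dots,p_m\in Q$ with sum $1$ such that $\|\sum_ip_ixp_i\|_2<\delta$ for all $x\in X$.
\end{theorem}

\subsection{Property (T) and amalgamated free products}
A II$_1$ factor $P$ has {\it property (T)} \cite{CJ85} if there are a finite set $F\subset P$ and $\varepsilon>0$ such that every $P$-bimodule containing a vector $\xi$ with $\max_{x\in F}\|x\xi-\xi x\|<\varepsilon\|\xi\|$ has a nonzero central vector. We call $F$ a {\it Kazhdan set}. Such a factor is nonamenable.

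\begin{theorem}[\cite{IPP08}]\label{IPP}
Let $\cM=\cP_1*_\cR\cP_2$ be a tracial amalgamated free product.
\begin{enumerate}
\item If $A\subset p\cM p$ is a II$_1$ factor with property (T), then $A\prec_\cM\cP_1$ or $A\prec_\cM\cP_2$.
\item Let $A\subset p\cP_ip$ be a von Neumann subalgebra with $A\nprec_{\cP_i}\cR$. If $0\neq z\in p\cM$ and $Az\subset z\cP_j$, then $j=i$ and $z\in\cP_i$.
\end{enumerate}
\end{theorem}

Part (2) is \cite[Theorem 1.1]{IPP08}. For part (1), see \cite[Theorem 4.3]{IPP08} and, in this generality, \cite[Section 5]{Hou09}. We also apply the theorem to $\Mat_n(\cM)=\Mat_n(\cP_1)*_{\Mat_n(\cR)}\Mat_n(\cP_2)$, padding rectangular matrices with zeros.

\subsection{Crossed products}
Parts (2) and (3) of the next lemma are well known, see \cite{Ioa11,IPV13}.

\begin{lemma}\label{delta}
Let $M=B\rtimes_\sigma G$ be a II$_1$ factor, with $G$ infinite, and let $\Delta$ be the unital embedding \eqref{comult}.
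\begin{enumerate}
\item $\Delta$ is mixing.
\item $\Delta(M)\nprec_{M\ot M}M\otimes1$.
\item If $Q\subset M$ and $M\nprec_MQ$, then $\Delta(M)\nprec_{M\ot M}Q\ot M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi_g$ be the orthogonal projection of $\mathrm L^2(M)$ onto $\mathrm L^2(B)u_g$. Then $\Delta(a)=\sum_g\pi_g(a)\otimes u_g$. Hence, for $a,x,y\in M$,
$$\|\E_{1\otimes M}((y\otimes1)\Delta(a)(x\otimes1))\|_2^2=\sum_{g\in G}|\tau(\pi_g(a)xy)|^2=\sum_{g\in G}|\langle a,\pi_g(y^*x^*)\rangle|^2.$$
Since $\sum_g\|\pi_g(y^*x^*)\|_2^2<\infty$, dominated convergence shows that this tends to $0$ when $a$ runs through a weakly null sequence.

(2) For $x,y\in M$, we have $\|\E_{M\otimes1}((1\otimes y)\Delta(u_g)(1\otimes x))\|_2=|\tau(yu_gx)|$, which tends to $0$ as $g\to\infty$. Apply Theorem \ref{corner}.

(3) The group $\{bu_g\mid b\in\mathcal U(B),g\in G\}$ generates $M$. It therefore contains a sequence $w_n=b_nu_{g_n}$ with $\|\E_Q(yw_nx)\|_2\to0$ for all $x,y\in M$. As $\Delta(w_n)=w_n\otimes u_{g_n}$, we get $\|\E_{Q\ot M}((y\otimes1)\Delta(w_n)(x\otimes1))\|_2=\|\E_Q(yw_nx)\|_2\to0$. Apply Theorem \ref{corner} again.
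\end{proof}

\section{Mixing homomorphisms and hyperfinite subfactors}\label{hyp}

The goal of this section is Corollary \ref{generic}, which is our substitute for the stronger results \cite[Theorem F and Corollary G]{FIT26}.

Fix a II$_1$ factor $P$, a tracial von Neumann algebra $N$ and a mixing homomorphism $\theta:P\to\cN:=P\ot N$. We identify $P$ with $P\otimes 1$ and put $\cV=\I(\theta,\kappa)$. For a finite dimensional unital subfactor $D\subset P$, put
$$\EE_D=\E_{D\otimes N}\qquad\text{and}\qquad\cV_D=\I(\theta_{|D'\cap P},\kappa_{|D'\cap P}).$$
We record three facts about these objects.

First, $\EE_D(x)=\sum_d\E_{1\otimes N}(xd^*)d$, where $d$ runs through an orthonormal basis of $D$. Since $\theta$ and $\kappa$ are mixing, every weakly null sequence $(a_n)$ in $P$ satisfies
\begin{equation}\label{null}
\|\EE_D(y\theta(a_n)x)\|_2\to0\quad\text{and}\quad\|\EE_D(ya_n)\|_2\to0,\qquad\text{for all }x,y\in\cN.
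\end{equation}

Second, let $(e_{kl})$ be matrix units of $D$ and let $v\in\cV_D$. The elements $v_{kl}=\sum_i\theta(e_{ik})ve_{li}$ intertwine $\theta$ and $\kappa$ on both $D$ and $D'\cap P$, so they lie in $\cV$. Since $v=\sum_{k,l}v_{kl}e_{kl}$, we have
\begin{equation}\label{VD}
\cV_D\subset\mathrm{sp}(\cV D).
\end{equation}

Third, let $q=\mathrm{diag}(\theta(1),1)$ and consider the unital embedding
\begin{equation}\label{twobytwo}
D'\cap P\to q\Mat_2(\cN)q,\qquad a\mapsto\mathrm{diag}(\theta(a),a).
\end{equation}
The conditional expectation onto the relative commutant of its image preserves the upper right corner $\theta(1)\cN$, and acts there as the orthogonal projection onto $\cV_D$. In particular, the orthogonal projection $\Pi_D$ of $\mathrm L^2(\cN)$ onto the closure of $\cV_D$ maps $\cN$ into $\cN$.

\subsection{Order two unitaries}
The following lemma is the inductive step.

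\begin{lemma}\label{step}
Let $D\subset P$ be a finite dimensional unital subfactor and let $\varepsilon>0$. Let $X,Z\subset\cN$ and $Y\subset(\cN)_1$ be finite sets, with $X\perp\cV_D$. Then there are a subfactor $\widetilde D\cong D\otimes\Mat_2(\mathbb C)$ with $D\subset\widetilde D\subset P$ and a symmetry $u\in\widetilde D$ such that
\begin{enumerate}
\item $\|\EE_{\widetilde D}(y\theta(u)x)\|_2<\varepsilon$, for all $x\in X$ and $y\in Y$;
\item $\|\EE_{\widetilde D}(z)-\EE_D(z)\|_2<\varepsilon$, for all $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=D'\cap P$ and $\delta=\varepsilon/5$. Throughout, $x,y,z$ range over $X,Y,Z$. Apply Theorem \ref{quant} to the embedding \eqref{twobytwo} and the elements $\theta(1)x$, placed in the upper right corner. We obtain nonzero projections $p_1,\dots,p_m\in Q$ with sum $1$ such that
\begin{equation}\label{diag}
\Big\|\sum_i\theta(p_i)xp_i\Big\|_2<\delta.
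\end{equation}

For $i=1,\dots,m$ in turn, choose a symmetry $s_i$ of $p_iQp_i$ with $\tau(s_i)=0$ such that
$$\EE_D(zs_i),\qquad\EE_D(y\theta(s_i)x),\qquad\EE_D(y\theta(s_i)xs_j),\qquad\EE_D(y\theta(s_j)xs_i)\qquad(j<i)$$
all have $\|\cdot\|_2$-norm less than $\delta/m^2$. As $s_1,\dots,s_{i-1}$ are already fixed, \eqref{null} shows that any sufficiently late term of a weakly null sequence of such symmetries will do.

Then $u=\sum_is_i$ is a symmetry of $Q$ of trace zero. Moreover,
$$\sum_i\theta(s_i)xs_i=\theta(u)\Big(\sum_i\theta(p_i)xp_i\Big)u$$
has $\|\cdot\|_2$-norm less than $\delta$ by \eqref{diag}. Summing our estimates gives
\begin{equation}\label{u}
\|\EE_D(zu)\|_2<\delta,\qquad\|\EE_D(y\theta(u)x)\|_2<\delta,\qquad\|\EE_D(y\theta(u)xu)\|_2<2\delta.
\end{equation}

We complete $u$ to a copy of $\Mat_2(\mathbb C)$ by the device used in \cite[Section 6]{FIT26}. Since $\tau(u)=0$, some symmetry $w_0\in Q$ anticommutes with $u$. Let $(a_n)$ be a weakly null sequence of symmetries in the II$_1$ factor $\{u,w_0\}'\cap Q$. Then $w=w_0a_n$ is a symmetry anticommuting with $u$. For $n$ large, \eqref{null} gives
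\begin{equation}\label{w}
\|\EE_D(tw)\|_2<\delta\quad\text{and}\quad\|\EE_D(tuw)\|_2<\delta,\qquad\text{for all }t\in Z\cup Y\theta(u)X.
\end{equation}
Let $\widetilde D$ be generated by $D$, $u$ and $w$. Since $1,u,w,uw$ form an orthonormal basis of $\{u,w\}''\cong\Mat_2(\mathbb C)$, we have
$$\EE_{\widetilde D}(t)=\EE_D(t)+\EE_D(tu)u+\EE_D(tw)w+\EE_D(tuw)wu,\qquad\text{for all }t\in\cN.$$
Both assertions now follow from \eqref{u} and \eqref{w}.
\end{proof}

\subsection{The hyperfinite subfactor}

\begin{proposition}\label{limit}
There are a hyperfinite II$_1$ subfactor $R\subset P$ and unitaries $u_n\in R$ such that $\|\E_{R\ot N}(y\theta(u_n)x)\|_2\to0$ for all $x,y\in\cN$ with $x\perp\cV R$.
\end{proposition}

\begin{proof}
Let $(x_k)$ be $\|\cdot\|_2$-dense in $(\cN)_1$ and let $D_1=\mathbb C1$. Given $D_n$ and $u_1,\dots,u_{n-1}$, obtain $D_{n+1}$ and $u_n$ by applying Lemma \ref{step} to $D_n$, with $\varepsilon=2^{-n}$ and
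$$Y_n=\{x_1,\dots,x_n\},\qquad X_n=(1-\Pi_{D_n})(Y_n),\qquad Z_n=\bigcup_{m<n}Y_m\theta(u_m)X_m.$$
Put $R=(\bigcup_nD_n)''$. Since $\EE_{D_m}\to\E_{R\ot N}$ pointwise in $\|\cdot\|_2$, every $z\in Y_n\theta(u_n)X_n$ satisfies
$$\|\E_{R\ot N}(z)\|_2\leq\|\EE_{D_{n+1}}(z)\|_2+\sum_{m>n}\|\EE_{D_{m+1}}(z)-\EE_{D_m}(z)\|_2\leq2^{1-n}.$$
Let $x,y\in(\cN)_1$ with $x\perp\cV R$. By \eqref{VD} we have $\Pi_{D_n}(x)=0$, and so $\|x-(1-\Pi_{D_n})(x_k)\|_2\leq\|x-x_k\|_2$. Hence, for $n\geq k,l$,
$$\|\E_{R\ot N}(y\theta(u_n)x)\|_2\leq\|y-x_l\|_2+\|x-x_k\|_2+2^{1-n}.$$
The conclusion follows from the density of $(x_k)$.
\end{proof}

\begin{corollary}\label{generic}
Let $P$ be a II$_1$ factor and let $\theta_j:P\to P\ot N_j$ be countably many mixing, properly outer homomorphisms. Then there are a hyperfinite II$_1$ subfactor $R\subset P$ and unitaries $u_n\in R$ such that
\begin{enumerate}
\item $\|\E_{R\ot N_j}(y\theta_j(u_n)x)\|_2\to0$, for all $j$ and all $x,y\in P\ot N_j$;
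\item $R'\cap(P*_RP)=\mathbb C1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $N=\mathbb C\oplus\bigoplus_jN_j$, with a trace giving positive weight to each summand. The homomorphism $\theta=\mathrm{id}_P\oplus\bigoplus_j\theta_j$ is mixing, and $\cV=\mathbb C1\oplus0$. Proposition \ref{limit} therefore gives (1), together with
\begin{equation}\label{maln}
\|\E_R(y^*u_nx)\|_2\to0,\qquad\text{for all }x,y\in P\ominus R.
\end{equation}

Let $x=x_1\cdots x_k$ and $y=y_1\cdots y_l$ be reduced words in $M=P*_RP$. If $x_1$ and $y_1$ come from different copies of $P$, then $\E_R(y^*u_nx)=0$. Otherwise, freeness gives
$$\E_R(y^*u_nx)=\E_R\big(y_l^*\cdots y_2^*\,\E_R(y_1^*u_nx_1)\,x_2\cdots x_k\big).$$
By density, \eqref{maln} thus holds for all $x,y\in M\ominus R$. If $x\in M\ominus R$ commutes with $R$, then $\|\E_R(x^*x)\|_2=\|\E_R(x^*u_nx)\|_2\to0$, so $x=0$. Since $R$ is a factor, (2) follows.
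\end{proof}

\section{Rigidity of mixing embeddings}\label{rig}

For a double $M=P*_RP$, we denote by $\iota_1,\iota_2:P\to M$ the two canonical embeddings and by $P_1,P_2$ their images. The two embeddings agree on $R$, and the {\it flip} is the automorphism of $M$ that exchanges them.

\begin{theorem}\label{rigidity}
Let $P$ be a II$_1$ factor with property (T). There is a hyperfinite subfactor $R\subset P$ such that $M=P*_RP$ is a II$_1$ factor and every unital mixing homomorphism $\Delta:M\to M\ot M$ satisfies
$$\Delta(M)\prec P_1\ot M,\qquad\Delta(M)\prec P_2\ot M\qquad\text{or}\qquad\Delta(M)\prec M\otimes1$$
inside $M\ot M$.
\end{theorem}

\begin{proof}
Let $F\subset P$ be a Kazhdan set containing $1$. For $n\geq1$, let $\mathcal S_n$ be the set of mixing, properly outer homomorphisms $P\to P\ot\Mat_n(P)$. By separability, there is a countable subset $\mathcal T_n\subset\mathcal S_n$ whose members approximate every member of $\mathcal S_n$ on $F$ arbitrarily well in $\|\cdot\|_2$. Let $R$ be given by Corollary \ref{generic} for the family $\bigcup_n\mathcal T_n$. Since $R'\cap M=\mathbb C1$, the algebra $M$ is a II$_1$ factor.

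Put $\cM=M\ot M$, $\cP_i=P_i\ot M$ and $\cR=R\ot M$, so that $\cM=\cP_1*_\cR\cP_2$. Let $\Delta:M\to\cM$ be unital and mixing, and put $\Delta_k=\Delta\circ\iota_k$. For $i\in\{1,2\}$, we say that a homomorphism $\theta:P\to\Mat_n(\cP_i)$ is
\begin{itemize}
\item {\it standard} if $n=1$ and $\theta(x)=\iota_i(x)\otimes1$ for all $x\in P$;
\item {\it transverse} if $\theta(R)\nprec_{\Mat_n(\cP_i)}\Mat_n(\cR)$.
\end{itemize}

Every $\rho\in\mathcal T_n$ is transverse when viewed as a map into $P_i\ot\Mat_n(P_j)\subset\Mat_n(\cP_i)$, for any $i,j\in\{1,2\}$. Indeed, since $\Mat_n(\cR)$ contains $1\otimes\Mat_n(M)$, the convergence in Theorem \ref{corner}(b) need only be checked for $x,y\in P_i\otimes1$. For these it is given by Corollary \ref{generic}(1).

\begin{claim}\label{piece}
Let $k\in\{1,2\}$ and let $r\in\Delta_k(P)'\cap\cM$ be a nonzero projection. Then there are a standard or transverse homomorphism $\theta$ and a nonzero partial isometry $v\in\I(\Delta_k,\theta)$ with $vv^*\leq r$.
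\end{claim}

\begin{proof}[Proof of Claim \ref{piece}]
Put $\alpha=\Delta_k(\cdot)r$. By Theorem \ref{IPP}(1), there are $i\in\{1,2\}$ and a reduced pair $(\theta',v')$ with $\theta':P\to\Mat_m(P_i\ot M)$ and $0\neq v'\in\I(\alpha,\theta')$. Apply Theorem \ref{IPP}(1) again, to $\theta'(P)$ and the decomposition
$$P_i\ot M=(P_i\ot P_1)*_{P_i\ot R}(P_i\ot P_2).$$
The product of the two intertwiners is nonzero by \eqref{reduced}. We thus obtain $j\in\{1,2\}$ and a pair $(\theta,v)$, which we may take reduced, with
$$\theta:P\to\cN:=P_i\ot\Mat_n(P_j)\qquad\text{and}\qquad0\neq v\in\I(\alpha,\theta).$$
Identify $\cN$ with $P\ot\Mat_n(P)$, and put $N=1\otimes\Mat_n(P_j)$ and $h=\E_\cN(v^*v)$.

Suppose that there is a nonzero $c\in\I(\theta,\kappa)$. By \eqref{reduced}, the row $vc$ has a nonzero entry. This entry lies in $\I(\alpha,\iota_i(\cdot)\otimes1)$, and the claim follows. We may therefore assume that $\theta$ is properly outer.

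Next, $\theta$ is mixing. Indeed, for $a\in P$ and $x,y\in\cN$,
$$\E_N(y\theta(a)hx)=\E_N(y\theta(a)v^*vx)=\E_N(yv^*\Delta_k(a)vx).$$
Since $\Delta$ is mixing and $N\subset\Mat_n(1\otimes M)$, the right side tends to $0$ in $\|\cdot\|_2$ when $a$ runs through a weakly null sequence. This suffices, because $h\cN$ is $\|\cdot\|_2$-dense in $\theta(1)\cN$.

Hence $\theta\in\mathcal S_n$. For $\rho\in\mathcal T_n$, consider the $P$-bimodule $r\,\mathrm L^2(\Mat_{1,n}(\cM))\rho(1)$, with left action $\alpha$ and right action $\rho$. The vector $\xi=v\rho(1)$ satisfies
$$v-\xi=v(\theta(1)-\rho(1))\qquad\text{and}\qquad\alpha(x)\xi-\xi\rho(x)=v(\theta(x)-\rho(x))\rho(1).$$
If $\rho$ is close enough to $\theta$ on $F$, property (T) gives a nonzero central vector, and hence a nonzero partial isometry in $\I(\alpha,\rho)$. As $\rho$ is transverse, the claim is proved.
\end{proof}

If $v\in\I(\Delta_k,\theta)$, then $vv^*$ commutes with $\Delta_k(P)$. So Claim \ref{piece} and a maximality argument give disjoint countable sets $A_1,A_2$ with the following property. For each $a\in A_k$ there are $i(a)\in\{1,2\}$, a standard or transverse $\theta_a:P\to\Mat_{n_a}(\cP_{i(a)})$, and a nonzero partial isometry $v_a\in\I(\Delta_k,\theta_a)$, such that
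\begin{equation}\label{sum}
\sum_{a\in A_1}v_av_a^*=\sum_{a\in A_2}v_av_a^*=1.
\end{equation}
Put $A=A_1\cup A_2$. Since $\Delta_1$ and $\Delta_2$ agree on $R$, we have
\begin{equation}\label{glue}
\theta_a(x)\,v_a^*v_b=v_a^*v_b\,\theta_b(x),\qquad\text{for all }a,b\in A\text{ and }x\in R.
\end{equation}

\begin{claim}\label{transverse}
If some $\theta_a$ is transverse, then $\Delta(M)\prec_\cM\cP_{i(a)}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{transverse}]
Fix $i$ such that $T=\{a\in A\mid\theta_a\text{ is transverse and }i(a)=i\}$ is nonempty. If $b\notin T$, then the entries of $\theta_b(R)$ lie in $\cP_{3-i}$: either $i(b)=3-i$, or $\theta_b$ is standard and $\theta_b(R)\subset\cR$. By \eqref{glue} and Theorem \ref{IPP}(2), for every $a\in T$,
\begin{equation}\label{entries}
v_a^*v_b\text{ has entries in }\cP_i\text{ if }b\in T,\qquad\text{and}\qquad v_a^*v_b=0\text{ if }b\notin T.
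\end{equation}
Let $e=e_{\cP_i}$, acting entrywise on matrices, and define
$$f_k=\sum_{a\in A_k\cap T}v_aev_a^*\in\langle\cM,e\rangle,\qquad k=1,2.$$
Then $0\leq f_k\leq1$ and $\mathrm{Tr}(f_k)=\sum_{a\in A_k\cap T}\tau(v_av_a^*)\leq1$. In particular, $f_1$ and $f_2$ are not both zero. As $e$ commutes with $\theta_a(P)$ for $a\in T$, the operator $f_k$ commutes with $\Delta(P_k)$. By \eqref{entries} and \eqref{sum}, for every $b\in A$,
$$f_kv_b=\sum_{a\in A_k\cap T}v_av_a^*v_be=\begin{cases}v_be&\text{if }b\in T,\\0&\text{if }b\notin T.\end{cases}$$
The result does not depend on $k$, so $f_1=f_2$ by \eqref{sum}. This operator therefore commutes with $\Delta(M)$, and Theorem \ref{corner}(c) proves the claim.
\end{proof}

\begin{claim}\label{standard}
If every $\theta_a$ is standard, then $\Delta(M)\prec_\cM M\otimes1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{standard}]
By \eqref{glue}, each $v_a^*v_b$ lies in $(R\otimes1)'\cap\cM=1\otimes M$. Since $P$ is nonamenable, there is $x\in P\ominus R$ with $\|x\|_2=1$. Then $\tau(\iota_i(x)^*\iota_j(x))=\delta_{i,j}$. Using that $\Delta$ preserves the trace and that $\Delta_k(x)=\sum_{a\in A_k}v_a\theta_a(x)v_a^*$, we get
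$$0=\tau(\Delta_1(x)^*\Delta_2(x))=\sum_{a\in A_1,\,b\in A_2}\tau\big(\theta_a(x)^*\,v_a^*v_b\,\theta_b(x)\,v_b^*v_a\big)=\sum_{\substack{a\in A_1,\,b\in A_2\\ i(a)=i(b)}}\|v_a^*v_b\|_2^2.$$
Fix $a\in A_1$ and put $i=i(a)$. In the expansion $v_a=\sum_{b\in A_2}v_b(v_b^*v_a)$, only the terms with $i(b)=3-i$ survive, and $v_b^*v_a$ commutes with $M\otimes1$. Hence
$$\Delta_1(y)v_a=v_a(\iota_i(y)\otimes1)\quad\text{and}\quad\Delta_2(y)v_a=v_a(\iota_{3-i}(y)\otimes1),\qquad\text{for all }y\in P.$$
Thus $\Delta(z)v_a=v_a(\beta(z)\otimes1)$ for all $z\in M$, where $\beta$ is the identity if $i=1$ and the flip if $i=2$.
\end{proof}

Claims \ref{transverse} and \ref{standard} together prove the theorem.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{B}}
Let $R$ and $M$ be as in Theorem \ref{rigidity}. Since $P$ is a nonamenable factor, $P\nprec_PR$. Theorem \ref{IPP}(2) then gives $P_{3-i}\nprec_MP_i$, and hence $M\nprec_MP_i$, for $i=1,2$. Suppose that $M=B\rtimes_\sigma G$ with $G$ infinite. By Lemma \ref{delta}, the comultiplication is mixing and satisfies none of the three alternatives of Theorem \ref{rigidity}. This is a contradiction. \hfill$\square$

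\subsection{Proof of Theorem \ref{A}}
Note that a II$_1$ factor $P$ stably embeds into a II$_1$ factor $Q$ exactly when there is a nonzero homomorphism $P\to\Mat_n(Q)$ for some $n$.

The next lemma is known, even for group factors \cite{CIOS24}. We include a soft proof, based on the separability argument of \cite{Oza04,NPS07}.

\begin{lemma}\label{continuum}
There are $2^{\aleph_0}$ separable II$_1$ factors with property (T), none of which stably embeds into another.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the preimage of $\mathrm{Sp}_4(\mathbb Z)$ in the universal cover of $\mathrm{Sp}_4(\mathbb R)$. This group has property (T) \cite[Section 1.7]{BHV08}. The preimage $Z$ of $\{\pm1\}$ is infinite and central, and $\Lambda/Z=\mathrm{PSp}_4(\mathbb Z)$ is icc. The dual group $\widehat Z$ is compact and metrizable, without isolated points.

Extend $\chi\in\widehat Z$ by zero to a trace $\tau_\chi$ on $\Lambda$. Let $\pi_\chi$ be its GNS representation and put $Q_\chi=\pi_\chi(\Lambda)''$. This is a twisted group von Neumann algebra of $\Lambda/Z$, hence a II$_1$ factor. It has property (T), because the central vectors of a $Q_\chi$-bimodule are the invariant vectors for the conjugation action of $\Lambda$. Let
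$$\mathcal E=\{(\chi,\psi)\in\widehat Z\times\widehat Z\mid Q_\chi\text{ stably embeds into }Q_\psi\}.$$
Then $(\chi,\psi)\in\mathcal E$ if and only if, for some $n$, there are contractions $(a_g)_{g\in\Lambda}$ in $\Mat_n(Q_\psi)$ such that
\begin{equation}\label{relations}
a_e\neq0,\qquad a_ga_h=a_{gh},\qquad a_g^*=a_{g^{-1}},\qquad\tau(a_g)=\tau_\chi(g)\tau(a_e)\qquad(g,h\in\Lambda).
\end{equation}
The corresponding homomorphism sends $\pi_\chi(g)$ to $a_g$.

The set $\mathcal E$ is analytic. Indeed, a section of $\Lambda\to\Lambda/Z$ identifies every $\mathrm L^2(Q_\psi)$ with $\ell^2(\Lambda/Z)$, in such a way that right multiplication by $\pi_\psi(g)$ depends strongly continuously on $\psi$. The algebra $Q_\psi$ is the commutant of these right multiplications. So the conditions $a_g\in\Mat_n(Q_\psi)$ and \eqref{relations} are Borel in $(\chi,\psi,(a_g))$, where the contractions carry the Polish $*$-strong topology.

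For each $\psi$, only countably many $\chi$ satisfy $(\chi,\psi)\in\mathcal E$. Otherwise, uncountably many $\chi$ have solutions $(a_g^\chi)$ of \eqref{relations} with the same $n$. Let $S\ni e$ be a finite Kazhdan set of $\Lambda$. By separability, there is $\chi$ such that $(a^\chi_g)_{g\in S}$ is approximated arbitrarily well in $\|\cdot\|_2$ by tuples $(a^{\chi'}_g)_{g\in S}$ with $\chi'\neq\chi$. Consider the unitary representation
$$g\cdot\xi=a_g^\chi\,\xi\,(a_g^{\chi'})^*\qquad\text{of $\Lambda$ on}\qquad a_e^\chi\,\mathrm L^2(\Mat_n(Q_\psi))\,a_e^{\chi'}.$$
The vector $a_e^\chi a_e^{\chi'}$ and its translates under $S$ are all close to $a_e^\chi\neq0$. For a good enough approximation there is thus a nonzero invariant vector. This is impossible, since $Z$ acts by the nontrivial character $\chi\overline{\chi'}$.

We finish with three classical facts \cite[Theorems 21.6, 8.41 and 19.1]{Kec95}. Being analytic, $\mathcal E$ has the Baire property. Since its sections over each $\psi$ are meager, $\mathcal E$ is meager by the Kuratowski--Ulam theorem. By Mycielski's theorem, there is then a Cantor set $K\subset\widehat Z$ such that $(\chi,\psi)\notin\mathcal E$ for all distinct $\chi,\psi\in K$. The family $(Q_\chi)_{\chi\in K}$ is as required.
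\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Let $(Q_\chi)_{\chi\in K}$ be given by Lemma \ref{continuum}, and let $M_\chi=Q_\chi*_{R_\chi}Q_\chi$ be the doubles given by Theorem \ref{B}. These separable II$_1$ factors satisfy (1). If $M_\chi$ stably embeds into $M_\psi$, then so does its subfactor $Q_\chi$. By Theorem \ref{IPP}(1) and Theorem \ref{corner}(a), $Q_\chi$ then stably embeds into $Q_\psi$. Hence $\chi=\psi$, which proves (2).
\end{proof}

\end{document}
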